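\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\allowdisplaybreaks

\title[A short proof of Vandehey's error term]{A short proof of Vandehey's error term for the van der Corput transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Vandehey's theorem on the error term in the van der Corput transform. Every integral in the Poisson summation formula is evaluated by differentiating one explicit function, and the jump of that function is the stationary phase term. No estimate for oscillatory integrals is assumed. The proof shows that several of Vandehey's hypotheses and error terms can be deleted. We also correct two phase factors in his statement.
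\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be sufficiently smooth on $[a,b]$, with $f''>0$, and write $e(x)=e^{2\pi i x}$. This paper concerns the quantity $\Delta$ defined by the van der Corput transform
\begin{equation}\label{eq:transform}
\sideset{}{^*}\sum_{a\le n\le b} g(n)e(f(n))
=\sideset{}{^*}\sum_{f'(a)\le r\le f'(b)}\frac{g(x_r)e(f(x_r)-rx_r+\frac18)}{\sqrt{f''(x_r)}}+\Delta .
\end{equation}
Here $n$ and $r$ run over integers, $x_r$ solves $f'(x_r)=r$, and the star gives weight $1/2$ to a term that falls on an end of the range.

The standard estimate \cite[Lemma 5.5.3]{huxley} assumes that a single pair of parameters $T$ and $M\ge b-a$ serves for the whole interval, in the sense that $f''\asymp T/M^2$, $f^{(3)}\ll T/M^3$ and $f^{(4)}\ll T/M^4$. For $g=1$ it reads
\[
\Delta\ll \frac{M}{\sqrt T}+\log(f'(b)-f'(a)+2).
\]
Sharper versions are due, among others, to Redouaby and Sargos \cite{redsar}, Karatsuba and Korolev \cite{karkor}, and Liu \cite{liu}. When $g=1$ and $f$ is quadratic, Fedotov and Klopp \cite{fedklopp} have an exact formula, in which the error is expressed by a special function at the two endpoints.

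Vandehey \cite[Theorem 4.1]{vandehey} proved a form of \eqref{eq:transform} suited to long intervals. It allows $M$ to vary with $x$, has no logarithm, and makes the leading endpoint contributions explicit. We know of no proof other than his. That proof moves the endpoints of some of the Poisson integrals and cuts out a window around each stationary point. Inside the window it applies stationary phase estimates of Redouaby and Sargos (quoted in \cite[Lemmas 5.1 and 5.3]{vandehey}). Outside, it integrates by parts twice, locates the critical points of the resulting amplitude, and sums over them by the Euler--Maclaurin formula.

We replace all of these steps by one differentiation. The outcome is an identity for $\Delta$ (Theorem \ref{thm:exact}) that holds whenever $f\in C^4$, $g\in C^2$ and $f''>0$. Vandehey's theorem follows on estimating its terms. In fact we obtain the theorem with fewer hypotheses and a smaller error (Theorem \ref{thm:main}). The only results we quote are the Poisson summation formula and the bounded convergence of $\sum k^{-1}\sin 2\pi kx$.

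The identity also describes the transition that occurs when a stationary point passes an endpoint. Vandehey's principal example \cite[Corollary 1.9]{vandehey} is divided into three cases, and in the transition range its error is as large as its main term. One formula covers all three cases. In it, $w$ is a Fresnel integral and $\psi$ is a modified sawtooth function; both are defined in Section \ref{sec:notation}.

\begin{cor}\label{cor:example}
Take $f(x)=(x/3)^{3/2}$, $g=1$ and $[a,b]=[1,N]$ in \eqref{eq:transform}, where $N\ge2$ is an integer. Let $\epsilon$ be $\sqrt{N/12}$ minus the integer nearest to it. Then, for a constant $c$,
\[
\Delta=c+e\big((N/3)^{3/2}\big)\Big((48N)^{1/4}\,w\big((48N)^{1/4}\epsilon\big)-\psi(N,\epsilon)\Big)+O(N^{-1/2}).
\]
\end{cor}

Section \ref{sec:notation} fixes notation, and Section \ref{sec:heuristics} explains the method and its sources. The theorems are stated and compared with Vandehey's in Section \ref{sec:details}. Section \ref{sec:lemmas} contains four short lemmas. The theorems are proved in Section \ref{sec:proof} and the corollary in Section \ref{sec:example}.

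\section{Notation}\label{sec:notation}

The symbols $O$, $\ll$ and $\asymp$ have their usual meanings. Following \cite{vandehey}, we write $x=\llbracket x\rrbracket+\langle x\rangle$ with $\llbracket x\rrbracket\in\mathbb Z$ and $-\frac12\le\langle x\rangle<\frac12$, and we put $\|x\|=|\langle x\rangle|$. We abbreviate
\[
\kappa=2\pi i,\qquad \omega=e(1/8).
\]
For $|\epsilon|\le\frac12$, the modified sawtooth function and its partial sums are
\[
\psi(x,\epsilon)=\lim_{K\to\infty}\psi_K(x,\epsilon),\qquad
\psi_K(x,\epsilon)=-\frac1\kappa\sum_{0<|k|\le K}\frac{e(kx)}{k+\epsilon}.
\]

Let $w=w_0$ be the odd function on $\mathbb R$ with
\begin{equation}\label{eq:w}
w(t)=-\omega\int_0^\infty\exp(-\pi u^2+\kappa\omega tu)\,du\qquad(t>0).
\end{equation}
For $t\neq0$, let $w_j(t)$ be its $j$th derivative. Let $w_j(0)$ be the mean of the two one-sided limits.

Given $f$, $g$ and an integer $r$, we use the following functions of $x$, usually without writing the argument:
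\begin{gather*}
\lambda=f'',\qquad \phi_r=f-rx,\qquad \tau_r=\frac{f'-r}{\sqrt\lambda},\\
q=\llbracket f'\rrbracket,\qquad \epsilon=\langle f'\rangle,\qquad \theta=\|f'\|.
\end{gather*}
The proof is built on the function
\begin{equation}\label{eq:P}
P_r=A_0\,w_0(\tau_r)+A_1\,w_1(\tau_r)+A_3\,w_3(\tau_r),
\end{equation}
where
\[
A_0=\frac{g}{\sqrt\lambda},\qquad A_1=\frac{g'}{\kappa\lambda},\qquad A_3=\frac{g\lambda'}{6\kappa^2\lambda^2}.
\]
Remainders will be measured by
\[
\Gamma=|g''|+\frac{|g'\lambda'|+|g\lambda''|}{\lambda}+\frac{|g|\lambda'^2}{\lambda^2},
\qquad
F=\sum_{r\in\mathbb Z}\frac{\Gamma}{\lambda+(f'-r)^2}.
\]

\section{Heuristics and the idea of the proof}\label{sec:heuristics}

This section is motivation, and the proofs do not depend on it.

Poisson summation turns the left side of \eqref{eq:transform} into a sum of the integrals $\int_a^b g\,e(\phi_r)\,dx$. Integration by parts treats $g\,e(\phi_r)/(\kappa\phi_r')$ as an approximate antiderivative of the integrand. This has a pole at $x_r$, which is why the neighborhood of $x_r$ is normally handled separately. We look for an approximate antiderivative with no pole.

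Where $\phi_r'(x)>0$, a natural antiderivative is minus the integral from $x$ to $\infty$. Expand the integrand about the \emph{moving point} $x$:
\[
g(x+s)e(\phi_r(x+s))\approx e(\phi_r)\Big(g+g's+\frac{\kappa g\lambda'}{6}s^3\Big)\,e\Big(\phi_r's+\frac{\lambda s^2}{2}\Big).
\]
The integral of the right side along the ray $\arg s=\pi/4$ is $-P_r\,e(\phi_r)$. Where $\phi_r'(x)<0$ we integrate in the opposite direction, and this makes $w$ odd. Thus $P_r\,e(\phi_r)$ has a jump at $x_r$ in place of a pole. The size of the jump is exactly the $r$th term on the right of \eqref{eq:transform}. Away from $x_r$, the derivative of $P_r\,e(\phi_r)$ differs from $g\,e(\phi_r)$ by an amount that is absolutely summable over $r$.

The ingredients have a long history. Evaluating an oscillatory integral through a non-oscillating approximate solution of $P'+\kappa\phi'P=g$ is Levin's method \cite{levin}. Olver \cite{olver} used incomplete gamma functions to handle stationary points in a related numerical scheme. Fresnel-type integrals along a rotated ray, and their use near an endpoint, go back at least to Erd\'elyi \cite[\S2.9]{erdelyi} and Bleistein \cite{bleistein}, who first change variables to make the phase quadratic. An endpoint term like the first term of \eqref{eq:P} occurs in \cite{fsf}, and Fresnel endpoint terms for \eqref{eq:transform} are discussed in \cite[\S11]{vandehey}. The use of the untruncated Poisson formula with local hypotheses, and the function $\psi(x,\epsilon)$, are taken from Vandehey. What we add is the use of \eqref{eq:P} on the whole interval and for every $r$, with a pointwise bound for its defect.

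\section{Details of the theorem}\label{sec:details}

\subsection{The auxiliary functions and the assumptions}

Throughout, $a<b$, the function $f\in C^4[a,b]$ is real with $f''>0$, and $g\in C^2[a,b]$.

We say that \emph{condition $(M_0)$} holds if there are a constant $C\ge1$, a positive function $M\in C^1[a,b]$ and a positive continuous function $U$ such that
\[
f''(z)\ge\frac{f''(x)}{C},\qquad
|f^{(2+j)}(z)|\le\frac{Cf''(x)}{M(x)^j},\qquad
|g^{(j)}(z)|\le\frac{CU(x)}{M(x)^j}
\]
for $j=0,1,2$ and all $x,z\in[a,b]$ with $|z-x|\le M(x)$.

This follows from part (IV) of Vandehey's condition $(M)$. In his notation one may take $C=\max\{C_2,C_{2^-},\eta,\eta^2C_4,D_0,D_1,D_2\}$.

\subsection{Statement of the theorems}

Let $m_x$ be the number of integers $r$ with $0<|f'(x)-r|<f''(x)$. When $\theta>0$, we have $m_x\ge1$ exactly when $\theta<\lambda$.

\begin{thm}\label{thm:main}
Suppose that condition $(M_0)$ holds. Then, in \eqref{eq:transform},
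\[
\Delta=-\mathcal D(b)+\mathcal D(a)+O\big(\Delta_1(a)+\Delta_1(b)+\Delta_2(a)+\Delta_2(b)+\mathcal I\big).
\]
Here $\mathcal D=\mathcal D^\circ+\mathcal D^*$ and, with every function evaluated at $x$,
\begin{align*}
\mathcal D^\circ(x)&=\begin{cases}
g\,e(\phi_q)\Big(-\dfrac{1}{2\pi i\epsilon}+\psi(x,\epsilon)\Big)&\lambda<\theta,\\[2mm]
g\,e(\phi_q)\,\psi(x,\epsilon)&\theta\le\lambda<1-\theta,\\[1mm]
O(U)&1-\theta\le\lambda<1,\\[1mm]
O\Big(U\Big(1+\dfrac1M+\dfrac1{\sqrt\lambda\,M}\Big)\Big)&\lambda\ge1,
\end{cases}\\
\mathcal D^*(x)&=\begin{cases}
\Big(\dfrac{gf^{(3)}}{6\pi i\lambda^2}-\dfrac{g'}{2\pi i\lambda}\Big)e(\phi_q)&\theta=0,\\[2mm]
0&\theta\ne0,
\end{cases}\\
\Delta_1(x)&=\begin{cases}
\min\{U/\sqrt\lambda,\ U/\theta\}&0<\theta<\lambda,\\
0&\text{otherwise},
\end{cases}\\
\Delta_2(x)&=\frac{U}{\lambda^2M^3}(1+\sqrt\lambda\,M)(1+\lambda)+\frac{Um_x}{\lambda M}\\
&\qquad+\begin{cases}
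\dfrac UM\min\Big\{1,\dfrac1\lambda\Big\}+U\min\Big\{\lambda,\dfrac1\lambda\Big\}&\theta<\lambda,\\[3mm]
\dfrac{U}{M\theta^2}+\dfrac{U\lambda}{\theta^3}&\theta\ge\lambda,
\end{cases}\\
\mathcal I&=\int_a^b\frac{U}{\sqrt\lambda\,M^2}\Big(1+\frac{1+|M'|}{\lambda M}\Big)dx .
\end{align*}
The implied constants depend only on $C$.
\end{thm}

We shall deduce this from an identity that needs no condition on the size of the derivatives.

\begin{thm}\label{thm:exact}
For every $x\in[a,b]$ the limit
\[
\mathcal B(x)=\lim_{K\to\infty}\sum_{|r|\le K}P_r(x)e(\phi_r(x))
\]
exists, and
\[
\Delta=\mathcal B(b)-\mathcal B(a)-\int_a^b\mathcal R(x)\,dx .
\]
The function $\mathcal R$ does not depend on $a$ or $b$, and $\mathcal R\ll F$ with an absolute implied constant.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} contains \cite[Theorem 4.1]{vandehey}, subject to the correction in Remark \ref{rem:phase}. Our $\Delta_2$ is his. Our $\Delta_1$ is his, except that he allows an additional positive term when $\theta=0$. In place of $\mathcal I$ he has $\Delta_3(a)+\Delta_3(b)+\Delta_4$, where $\Delta_3\ge0$ and the first term of $\Delta_4$ is
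\[
\int_a^b\frac{U}{\lambda M^3}(1+\sqrt\lambda\,M)\Big(1+\frac{1+|M'|}{\lambda M}\Big)dx\ \ge\ \mathcal I .
\]
So $\Delta_3$ and the other error terms in $\Delta_4$ (the three $\mathcal K$ terms and the sum over $J_{null}$) can be deleted. We also do not need his assumptions that $M(a),M(b)\le b-a$, that $g\in C^3$, and that $f$ and $g$ extend beyond $[a,b]$, nor his restrictions on $\delta$, $\eta$ and the zeros of auxiliary functions.
\end{rem}

\begin{rem}\label{rem:phase}
Where we have $e(\phi_q)=e(f-qx)$, the statement in \cite{vandehey} prints $e(f+qx)$ in $\mathcal D^\circ$ and $e(f)$ in $\mathcal D^*$. At an integer endpoint all three agree. In general the printed factors must be corrected, as two examples show. Take $a=0$, $M=b$, $U=1$, a large integer $N$, and either
\[
b=N+\tfrac14,\qquad f=\frac{x^2}{2b}+\frac x4,\qquad g=1,
\]
or
\[
b=N+\tfrac12,\qquad f=\frac{x^2}{2b},\qquad g=1+\frac xb .
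\]
In both examples all the error terms, here and in \cite{vandehey}, are $O(N^{-1/2})$, and the printed $\mathcal D(b)$ is the negative of ours. But $|\mathcal D(b)|=1/\sqrt2$ in the first, by the Fourier series of $e(-x/4)$ on $(0,1)$, and $|\mathcal D(b)|=1/(2\pi)$ in the second.
\end{rem}

\section{Necessary lemmas}\label{sec:lemmas}

The first two lemmas rest on classical facts about Fourier series, for which see \cite[Appendix D]{mv}.

\begin{lem}[Poisson summation]\label{lem:poisson}
If $h\in C^1[a,b]$, then
\[
\sideset{}{^*}\sum_{a\le n\le b}h(n)=\lim_{K\to\infty}\sum_{|r|\le K}\int_a^bh(x)e(-rx)\,dx .
\]
\end{lem}

\begin{lem}\label{lem:sawtooth}
The sums $\psi_K(x,\epsilon)$ converge as $K\to\infty$, and they are bounded uniformly in $K$, $x$ and $|\epsilon|\le\frac12$.
\end{lem}

\begin{proof}
For $\epsilon=0$ this is the bounded convergence of $\sum k^{-1}\sin2\pi kx$. The general case follows because $(k+\epsilon)^{-1}=k^{-1}+O(k^{-2})$.
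\end{proof}

\begin{lem}\label{lem:w}
For $t\ne0$ we have
\begin{equation}\label{eq:ode}
w_1+\kappa tw_0=1,\qquad w_{j+1}+\kappa tw_j=-j\kappa w_{j-1}\quad(j\ge1),
\end{equation}
and for all $t$ we have
\begin{equation}\label{eq:decay}
w_j(t)\ll(1+|t|)^{-j-1}\qquad(0\le j\le4).
\end{equation}
The one-sided limits of $w_0$ at the origin are $w_0(0\pm)=\mp\omega/2$. The functions $w_1$ and $w_3$ are continuous, with $w_1(0)=1$ and $w_3(0)=-2\kappa$.
\end{lem}

\begin{proof}
By parity we may take $t>0$. Since $\operatorname{Re}(\kappa\omega)=-\sqrt2\pi$, differentiation under the integral in \eqref{eq:w} shows that $w_j(0+)$ exists and that
\[
|w_j(t)|\le\int_0^\infty(2\pi u)^j\exp(-\pi u^2-\sqrt2\pi tu)\,du\ll\min\{1,t^{-j-1}\}.
\]
Since $\kappa\omega^2=-2\pi$,
\[
w_1+\kappa tw_0=-\int_0^\infty(-2\pi u+\kappa\omega t)\exp(-\pi u^2+\kappa\omega tu)\,du=1 .
\]
Differentiating $j$ times gives the rest of \eqref{eq:ode}. Next, $w_0(0+)=-\omega\int_0^\infty e^{-\pi u^2}du=-\omega/2$. Finally, $w_1$ and $w_3$ are even, hence continuous at $0$, and their values there follow from \eqref{eq:ode} as $t\to0$.
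\end{proof}

The last lemma adds up bounds that are known on intervals of variable length $1/\rho(x)$.

\begin{lem}\label{lem:average}
Let $h\ge0$ and $E$ be continuous on $[a,b]$, and let $\rho\in C^1[a,b]$ be positive. Put $Z_x=[x-1/\rho(x),x]\cap[a,b]$. If $\int_{Z_x}h(z)\,dz\le E(x)$ for all $x\in[a,b]$, then
\[
\int_a^bh(z)\,dz\le E(b)+\int_a^bE(x)\Big(\rho(x)+\frac{|\rho'(x)|}{\rho(x)}\Big)dx .
\]
\end{lem}

\begin{proof}
Fix $z$, and let $u(x)=(x-z)\rho(x)$ for $z\le x\le b$. Then $z\in Z_x$ exactly when $u(x)\le1$, and at such points $u'\le\rho+|\rho'|/\rho$. Either $u(b)\le1$, or $u$ passes from $u(z)=0$ to a first point where it equals $1$. In both cases
\[
1\le\mathbf 1_{Z_b}(z)+\int_a^b\mathbf 1_{Z_x}(z)\Big(\rho(x)+\frac{|\rho'(x)|}{\rho(x)}\Big)dx .
\]
Multiply by $h(z)$, integrate over $z$, and exchange the order of integration.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:exact}}\label{sec:proof}

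Sections \ref{sec:derivative} and \ref{sec:sum} prove Theorem \ref{thm:exact}, and their implied constants are absolute. Sections \ref{sec:endpoints} and \ref{sec:remainder} assume condition $(M_0)$ and deduce Theorem \ref{thm:main}.

\subsection{The differentiation}\label{sec:derivative}

Fix $r$. Write $\tau=\tau_r$, $w_j=w_j(\tau)$ and $\sigma=\lambda'/(2\lambda)$, so that
\[
\phi_r'=\sqrt\lambda\,\tau,\qquad \tau'=\sqrt\lambda-\sigma\tau .
\]
Wherever $\tau\ne0$, the derivative of $A_jw_j\,e(\phi_r)$ is therefore $(X_j+Y_j)e(\phi_r)$, with
\[
X_j=A_j\sqrt\lambda\,(w_{j+1}+\kappa\tau w_j),\qquad Y_j=A_j'w_j-\sigma A_j\tau w_{j+1}.
\]
By \eqref{eq:ode},
\[
X_0=g,\qquad X_1=-\frac{g'}{\sqrt\lambda}\,w_0,\qquad X_3=-\frac{g\lambda'}{2\kappa\lambda^{3/2}}\,w_2 .
\]
Also $A_0'=g'/\sqrt\lambda-\sigma A_0$, and $w_0+\tau w_1=-w_2/\kappa$ by \eqref{eq:ode}. Hence
\[
Y_0=\frac{g'}{\sqrt\lambda}\,w_0-\sigma A_0(w_0+\tau w_1)=-X_1-X_3 .
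\]
Adding the terms $j=0,1,3$ and putting $R_r=Y_1+Y_3$, we obtain
\begin{equation}\label{eq:key}
\big(P_r\,e(\phi_r)\big)'=(g+R_r)\,e(\phi_r)\qquad\text{wherever }f'\ne r .
\end{equation}
For $j=1,3$ the definitions give $|A_j'|+|\sigma A_j|\ll\Gamma/\lambda$, and \eqref{eq:decay} gives $|w_j|+|\tau w_{j+1}|\ll(1+\tau^2)^{-1}$. Thus
\begin{equation}\label{eq:R}
R_r\ll\frac{\Gamma}{\lambda+(f'-r)^2}.
\end{equation}

\subsection{Integrating and summing}\label{sec:sum}

If $f'(a)\le r\le f'(b)$, put
\[
S_r=\omega A_0(x_r)e(\phi_r(x_r))=\frac{g(x_r)e(f(x_r)-rx_r+\frac18)}{\sqrt{f''(x_r)}}.
\]
In that case $\tau_r$ has the sign of $x-x_r$. By Lemma \ref{lem:w}, the left limit of $P_r\,e(\phi_r)$ at $x_r$ is its value there plus $S_r/2$, and the right limit is its value minus $S_r/2$. For all other $r$, \eqref{eq:key} holds throughout $[a,b]$. Integrating \eqref{eq:key} therefore gives, for every $r$,
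\begin{equation}\label{eq:integral}
\int_a^bg\,e(\phi_r)\,dx=S_r^*+\Big[P_r\,e(\phi_r)\Big]_a^b-\int_a^bR_r\,e(\phi_r)\,dx .
\end{equation}
Here $S_r^*$ is $S_r$ if $f'(a)<r<f'(b)$, is $S_r/2$ if $r$ equals $f'(a)$ or $f'(b)$, and is $0$ otherwise. So $\sum_rS_r^*$ is the sum on the right of \eqref{eq:transform}.

To sum the boundary terms, fix $x$ and put $V=|g'|+|g\lambda'|/\lambda$, so that $A_1,A_3\ll V/\lambda$. By \eqref{eq:decay},
\begin{equation}\label{eq:near}
P_r\ll\frac{|g|}{\sqrt\lambda}+\frac V\lambda .
\end{equation}
For $t\ne0$, Lemma \ref{lem:w} also gives $w_1(t),w_3(t)\ll t^{-2}$ and $w_0(t)=(1-w_1(t))/(\kappa t)$. Hence
\begin{equation}\label{eq:far}
P_r=\frac{g}{\kappa(f'-r)}+O\Big(\frac{|g|\lambda}{|f'-r|^3}+\frac{V}{(f'-r)^2}\Big)\qquad(r\ne f').
\end{equation}
The errors here are absolutely summable over $r$. For the leading terms, the substitution $r=q-k$ gives
\begin{equation}\label{eq:psi}
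\sum_{0<|r-q|\le K}\frac{g\,e(\phi_r)}{\kappa(f'-r)}=-g\,e(\phi_q)\,\psi_K(x,\epsilon).
\end{equation}
Since $P_r\to0$ as $|r|\to\infty$, the sum defining $\mathcal B(x)$ may be centered at $q$ instead of $0$. It then converges by Lemma \ref{lem:sawtooth}.

Now sum \eqref{eq:integral} over $|r|\le K$, let $K\to\infty$, and apply Lemma \ref{lem:poisson}. By \eqref{eq:R}, the series $\mathcal R=\sum_rR_r\,e(\phi_r)$ converges uniformly on $[a,b]$ and is $O(F)$. This proves Theorem \ref{thm:exact}.\qed

\subsection{The endpoint terms}\label{sec:endpoints}

We show that, for $x=a$ and $x=b$,
\begin{equation}\label{eq:endpoint}
\mathcal B(x)=-\mathcal D(x)+O(\Delta_1(x)+\Delta_2(x)).
\end{equation}
Condition $(M_0)$ with $z=x$ gives $g\ll U$ and $V\ll U/M$. Note also that $|f'-r|\ge|r-q|/2$.

Suppose first that $\lambda\ge1$. Use \eqref{eq:near} for the $O(\sqrt\lambda)$ terms with $|r-q|\le\sqrt\lambda$, and \eqref{eq:far} for the others. The leading terms from \eqref{eq:far} add up to $O(U)$, by \eqref{eq:psi} and Lemma \ref{lem:sawtooth}. Thus
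\[
\mathcal B\ll\sqrt\lambda\Big(\frac U{\sqrt\lambda}+\frac U{\lambda M}\Big)+U+\sum_{k>\sqrt\lambda}\Big(\frac{U\lambda}{k^3}+\frac U{Mk^2}\Big)\ll U+\frac U{\sqrt\lambda\,M}.
\]
Since $\mathcal D^*\ll U/(\lambda M)$, the quantity $-\mathcal B-\mathcal D^*$ satisfies the bound in the last line of the definition of $\mathcal D^\circ$. This is \eqref{eq:endpoint}.

Now suppose that $\lambda<1$. Using \eqref{eq:far} and \eqref{eq:psi} for all $r\ne q$, we get
\begin{equation}\label{eq:small}
\mathcal B=\big(P_q-g\,\psi(x,\epsilon)\big)e(\phi_q)+O\Big(U\lambda+\frac UM\Big),
\end{equation}
and $U\lambda+U/M\le\Delta_2$. It remains to evaluate the single term $P_q$.
\begin{itemize}
\item If $\theta=0$, then $P_q=A_1-2\kappa A_3$ by Lemma \ref{lem:w}. That is, $P_q\,e(\phi_q)=-\mathcal D^*$.
\item If $0<\theta<\lambda$, then $m_x\ge1$ and $\theta<\sqrt\lambda$. So \eqref{eq:near} gives $P_q\ll U/\sqrt\lambda+U/(\lambda M)\le\Delta_1+\Delta_2$.
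\item If $\theta\ge\lambda$, then \eqref{eq:far} gives $P_q=g/(\kappa\epsilon)+O(\Delta_2)$. When $\theta=\lambda$ this is $O(\Delta_2)$, because then $U/\theta\le U\lambda/\theta^3$.
\end{itemize}
Substituting in \eqref{eq:small} gives \eqref{eq:endpoint} in each case. In the range $1-\theta\le\lambda<1$ we also use that $g\,\psi(x,\epsilon)\ll U$.

\subsection{Bounding the remainder}\label{sec:remainder}

We apply Lemma \ref{lem:average} with $h=F$ and $\rho=\lambda+1/M$. Fix $x$, and let $\lambda$, $M$, $U$ denote the values at $x$. The interval $Z_x$ has length at most $\min\{M,1/\lambda\}$. So condition $(M_0)$ gives $f''(z)\asymp\lambda$ and $\Gamma(z)\ll U/M^2$ on $Z_x$, and the interval $f'(Z_x)$ has length at most $C$. Substituting $t=f'(z)$, and using that the sum over $r$ has period $1$ in $t$, we find
\begin{align*}
\int_{Z_x}F(z)\,dz&\ll\frac{U}{\lambda M^2}\int_{f'(Z_x)}\sum_{r\in\mathbb Z}\frac{dt}{\lambda+(t-r)^2}\\
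&\ll\frac U{\lambda M^2}\int_{-\infty}^\infty\frac{dt}{\lambda+t^2}=\frac{\pi U}{\lambda^{3/2}M^2}.
\end{align*}
Moreover,
\[
\rho+\frac{|\rho'|}{\rho}\le\lambda+\frac1M+\frac{|\lambda'|}{\lambda}+\frac{|M'|}{M}\ll\lambda+\frac{1+|M'|}{M}.
\]
The lemma now gives
\begin{equation}\label{eq:remainder}
\int_a^bF(x)\,dx\ll\frac{U(b)}{\lambda(b)^{3/2}M(b)^2}+\mathcal I\le\Delta_2(b)+\mathcal I .
\end{equation}
Inserting \eqref{eq:endpoint} and \eqref{eq:remainder} in Theorem \ref{thm:exact} proves Theorem \ref{thm:main}.\qed

\section{Proof of Corollary \ref{cor:example}}\label{sec:example}

Here $f'=(x/12)^{1/2}$ and $\lambda=(48x)^{-1/2}<1$. Condition $(M_0)$ holds on every interval $[a,b]\subset[1,\infty)$ with $M=x/2$, $U=1$ and an absolute constant $C$. Applying the first inequality of \eqref{eq:remainder} on $[N,N']$ and letting $N'\to\infty$ gives $\int_N^\infty F\,dx\ll N^{-3/4}$. By Theorem \ref{thm:exact},
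\[
\Delta=c+\mathcal B(N)+O(N^{-3/4}),\qquad c=-\mathcal B(1)-\int_1^\infty\mathcal R(x)\,dx .
\]
At $x=N$ we have $e(\phi_q)=e(f(N))$, $A_1=0$ and $A_3\ll N^{-1/2}$. So
\[
P_q=(48N)^{1/4}\,w\big((48N)^{1/4}\epsilon\big)+O(N^{-1/2}),
\]
and the corollary follows from \eqref{eq:small}.\qed

\section{Further questions}

The derivative $M'$ enters only through Lemma \ref{lem:average}. Does Theorem \ref{thm:main} remain true if $|M'|$ is deleted from $\mathcal I$?

For $\lambda\ge1$ we have only bounded $\mathcal B(x)$. Vandehey \cite[Theorem 4.4]{vandehey} extracts a main term in part of this range. Does a reciprocity law for $\mathcal B$, like the one for the special function of \cite{fedklopp}, give a formula that is uniform in $\langle x\rangle$ and $\langle f'(x)\rangle$?

\end{document}
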